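\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remarks}[theo]{Remarks}

\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Ha}{\mathcal{H}_\alpha}
\newcommand{\oF}{\overline{F}}
\newcommand{\oX}{\overline{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\title{\bf\Large Chi-processes with Arbitrary Trend:\\
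a Comparison Inequality and Uniform Piterbarg Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Let $\chi_n$ be the Euclidean norm of $n$ independent copies of a centered
Gaussian process $X$. We show that the probability that $\chi_n$ crosses a boundary $b$ is an
explicit multiple of the probability that $|X|$ does, up to a factor between $(1-\ve)^{n-1}$ and
$(1-\ve)^{1-n}$, whenever the median $\ve$ of $\sup|X|/b$ is less than 1. This holds for every $n$,
with no condition on the covariance of $X$ or the shape of $b$, and the lower factor is best
possible. When the canonical metric of the standardized process is doubling, in particular under the
conditions of Pickands, we obtain the exact asymptotics of
$$\pk{\sup_{t}\bigl(\chi_n(t)-g(t)\bigr)>u},\qquad u\to\infty,$$
with no regularity assumption on the trend $g$ or on the variance of $X$. The formula is uniform in
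$g$ and in $n=o(u^2/\ln u)$, and this range of $n$ is the largest in which it holds.

\medskip
\noindent{\bf Key words:} Chi-process; trend; Piterbarg theorem; Pickands constant; Gaussian noise
stability; Wills functional.

\medskip
\noindent{\bf AMS Classification:} Primary 60G15; Secondary 60G70, 60E15.

\section{Introduction}

The classical setting for exact tail asymptotics of Gaussian suprema is a centered stationary
Gaussian process $\{X(t),t\ge0\}$ with continuous paths whose covariance function $r$ satisfies

\smallskip
{\bf Assumption R1}. $1-r(t)\sim|t|^\alpha$ as $t\to0$, for some $\alpha\in(0,2]$;

{\bf Assumption R2}. $r(t)<1$ whenever $t>0$.
\smallskip

\noindent Write $\varphi$, $\Phi$ and $\Psi=1-\Phi$ for the standard normal density, distribution
function and tail. By Pickands (1969), see also Piterbarg (1996),
$$\pk{\sup_{t\in[0,T]}X(t)>u}\sim \Ha Tu^{2/\alpha}\Psi(u),\qquad u\to\infty.$$
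The constants of this theory come from one functional. For a centered Gaussian process $Z$, a set $E$
and $h:E\to[0,\infty]$ put
\begin{equation}\label{W}
\WW_Z(h,E)=\E{\sup_{t\in E}\exp\Bigl(Z(t)-\tfrac12\Var Z(t)-h(t)\Bigr)}.
\end{equation}
With $B_\alpha$ a standard fractional Brownian motion of Hurst index $\alpha/2$, let
$$\PP_\alpha^h[0,S]=\WW_{\sqrt2B_\alpha}(h,[0,S]),\qquad \Ha[0,S]=\PP^0_\alpha[0,S].$$
The {\it Pickands constant} is $\Ha=\lim_{S\to\infty}\Ha[0,S]/S\in(0,\infty)$, and the
{\it Piterbarg constants} are the limits of $\PP_\alpha^h[0,S]$ for power functions $h$.

Let $X_1,\dots,X_n$ be independent copies of a centered Gaussian process $X$ with standard deviation
$\sigma$, and let $\chi_n=(X_1^2+\dots+X_n^2)^{1/2}$. Denote by $\oF_n$ the tail of the chi
distribution with $n$ degrees of freedom. Hashorva and Ji (2015) considered, under R1--R2, a trend
$g$ with a unique minimum at $0$ and $g(t)\sim ct^\beta$ as $t\to0$. For fixed $n$ and
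$c>\min(1/\beta,2/\alpha)$ their main theorem reads
\begin{equation}\label{HJ}
\pk{\sup_{t\in[0,T]}\bigl(\chi_n(t)-g(t)\bigr)>u}\sim
\mathcal M\,u^{(2/\alpha-1/\beta)_+}\,\oF_n(u),
\end{equation}
where $\mathcal M$ equals $c^{-1/\beta}\Gamma(1+1/\beta)\Ha$, a Piterbarg constant, or $1$, according
as $\alpha<2\beta$, $\alpha=2\beta$ or $\alpha>2\beta$. They also treated non-stationary $X$ for which
$\sigma$, $g$ and the correlation have power expansions at the point of maximal variance.

The closest later result is due to Bai (2018), who removed the restriction on $c$ and allowed locally
stationary $X$ and $L^p$-norms; see also Liu and Ji (2016), and Bai (2019) for Gaussian chaos. The
trend of $\chi_n$ is still required to have a power expansion at a distinguished point. General
continuous trends have been added to $\chi_n^2$ (Liu and Ji (2017), Bai (2018)), but these correspond
to trends of size $O(1/u)$ for $\chi_n$. Chi-fields on manifolds are studied in Qiao (2021). For
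Gaussian processes without trend, Hashorva, Kobelkov and Piterbarg (2019) admit variances that are not
regularly varying, provided that the maximum is unique and $(1-\sigma^2)/(1-r)$ has one-sided limits
there. Novikov (2026) shows that new regimes arise already from a product term in the variance of a
field.

In each of these works the double sum method is carried out for a prescribed local shape of the
boundary. This paper answers two questions in which no shape is prescribed:

\smallskip
i) Does the problem for $\chi_n$ always reduce to the problem for $|X|$?

ii) What replaces \eqref{HJ} when $g$ is an arbitrary function?
\smallskip

\noindent Theorem \ref{T1} answers i) by a non-asymptotic inequality. Theorems \ref{T2} and \ref{T3}
answer ii) by a single formula in terms of \eqref{W}. It contains the three regimes of \eqref{HJ} and
produces others, for instance when $g$ vanishes on a Cantor set.

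Several ideas are taken from earlier work. The lower bound in Theorem \ref{T1} adapts Neeman's (2014)
proof of a multivariate form of Borell's (1985) noise stability inequality, and combines it with an
Euler characteristic computation in the spirit of Kuriki and Takemura (2001) and Adler and Taylor
(2007). The upper bound decomposes the event by the location of the maximum, as in Tsirelson (1975).
Lifshits (1994) expressed the tail of the supremum of one fixed bounded Gaussian process through its
Laplace transform. Our answer to ii) is of the same kind, but it is uniform in the trend, replaces $X$
by its local model, and covers $n\ge2$.

The results are stated in Section 2 and proved in Section 3. Two auxiliary computations are deferred
to the Appendix.

\section{Main Results}

The chi density is $\phi_n(x)=2c_nx^{n-1}\varphi(x)$, $x>0$, with
$c_n=\sqrt\pi\,2^{(1-n)/2}/\Gamma(n/2)$. Throughout, $\NN$ is standard normal and
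\begin{equation}\label{kappa}
\kappa_n(x):=\frac{\oF_n(x)}{2\Psi(x)}=c_n\E{\NN^{n-1}\mid\NN>x},\qquad x\ge0 .
\end{equation}
For fixed $n$ we have $\kappa_n(x)=c_nx^{n-1}(1+O(x^{-2}))$ as $x\to\infty$.

The parameter set $\TT$ is either countable, or a separable metric space on which $X$ has continuous
paths. Boundaries and trends need not be measurable: in the second case all suprema below can be
restricted to a countable set of points over which the graph of the boundary is dense in the whole
graph.

\begin{theo}\label{T1}
Let $\{X(t),t\in\TT\}$ be a centered Gaussian process and $b:\TT\to(0,\infty]$. Put
$$p_n=\pk{\chi_n(t)>b(t)\text{ for some }t\in\TT},\qquad w=\inf_{t\in\TT}\frac{b(t)}{\sigma(t)},$$
and assume $w<\infty$. If $\ve\in(0,1)$ satisfies
\begin{equation}\label{med}
\pk{\sup_{t\in\TT}\frac{|X(t)|}{b(t)}\le\ve}\ge\frac12,
\end{equation}
then for every $n\ge1$
\begin{equation}\label{main}
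(1-\ve)^{n-1}\le\frac{p_n}{\kappa_n(w)\,p_1}\le(1-\ve)^{1-n}.
\end{equation}
More precisely, if $a\ge0$ is defined by $\Psi(a)=p_1$, then
\begin{equation}\label{maina}
\tfrac12\oF_n(a)\le p_n\le\tfrac12(1-\ve)^{1-n}\,\oF_n(a).
\end{equation}
For every $n$ and $\ve$, the lower bound in \eqref{main} is best possible.
\end{theo}

\begin{cor}\label{C1}
Let $\sigma\not\equiv0$, let $g:\TT\to[0,\infty)$, and suppose that
$\sup_t(|X(t)|-\delta g(t))<\infty$ a.s.\ for each $\delta>0$. Put $w_u=\inf_t(u+g(t))/\sigma(t)$.
Then, for fixed $n$ and $u\to\infty$,
$$\pk{\sup_{t\in\TT}\bigl(\chi_n(t)-g(t)\bigr)>u}
=c_nw_u^{n-1}\,\pk{\sup_{t\in\TT}\bigl(|X(t)|-g(t)\bigr)>u}(1+o(1)).$$
If $X$ is a.s.\ bounded, the term $o(1)$ is $O(1/u)$ uniformly in $g$.
\end{cor}

\begin{remarks}\rm
a) By Corollary \ref{C1}, an exact asymptotic result for $|X|-g$, on a finite or infinite horizon,
gives the one for $\chi_n-g$ with no further argument. For example, if $X$ is Brownian motion on
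$[0,\infty)$ and $g(t)=ct$, then $p_1\sim2e^{-2cu}$ and $w_u=2\sqrt{cu}$, so that
$p_n\sim2c_n(4cu)^{(n-1)/2}e^{-2cu}$.

b) The absolute value of the logarithm of the ratio in \eqref{main} is at most $(n-1)|\ln(1-\ve)|$,
and this bound is optimal. We do not claim that the upper bound in \eqref{main}, taken alone, is
optimal.
\end{remarks}

We turn to stationary $X$. A trend that is bounded below can be normalized to have infimum $0$ by
shifting $u$. The value $\infty$ is allowed, so suprema over arbitrary subsets of $[0,T]$ are included.

\begin{theo}\label{T2}
Let $X$ be stationary with continuous paths and satisfy {\bf R1--R2}. Let $T>0$ and
$n_u=o(u^2/\ln u)$. Then, with $g_u(t)=u\,g(u^{-2/\alpha}t)$,
\begin{equation}\label{stat}
\pk{\sup_{t\in[0,T]}\bigl(\chi_n(t)-g(t)\bigr)>u}
=\PP_\alpha^{g_u}[0,Tu^{2/\alpha}]\;\oF_n(u)\,(1+o(1))
\end{equation}
as $u\to\infty$, uniformly over $n\le n_u$ and all functions $g:[0,T]\to[0,\infty]$ with $\inf g=0$.
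For every $\lambda>0$ this statement is false with $n_u=\lambda u^2/\ln u$.
\end{theo}

The factor $\PP(u):=\PP_\alpha^{g_u}[0,Tu^{2/\alpha}]$ is free of $n$ and depends on $X$ only through
$\alpha$. The next result gives its order for every $g$, and its asymptotics in two cases.

\begin{prop}\label{P}
In the setting of Theorem \ref{T2} the following hold as $u\to\infty$.

{\rm i)} Let $J_k=[k,k+1]\cap[0,Tu^{2/\alpha}]$, $0\le k<Tu^{2/\alpha}$. Uniformly in $g$,
$$\PP(u)\asymp\sum_k\exp\Bigl(-\inf_{J_k}g_u\Bigr).$$

{\rm ii)} Let $g$ be continuous, and suppose that for each $\eta>0$ there is $\delta>0$ such that
$|g(s)-g(t)|\le\eta|s-t|^{\alpha/2}$ whenever $|s-t|\le\delta$ and $g(t)\le\delta$. Then, whatever the
zero set of $g$,
$$\PP(u)\sim\Ha u^{2/\alpha}\int_0^Te^{-ug(t)}\,dt .$$

{\rm iii)} Let $T=1$ and $g(t)=c\,{\rm dist}(t,\mathcal C)^{\alpha/2}$, where $c>0$ and $\mathcal C$
is the middle-thirds Cantor set. Put $\gamma=\ln2/\ln3$. There is a function $\omega$ of period $1$,
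bounded away from $0$ and $\infty$, such that
$$\PP(u)=u^{2\gamma/\alpha}\,\omega\bigl(\tfrac2\alpha\log_3u\bigr)+O(1).$$
\end{prop}

\begin{remarks}\rm
a) Suppose that $g(t)\sim ct^\beta$ at $0$ and that $g$ is bounded away from $0$ outside each
neighbourhood of $0$. Then \eqref{stat} gives \eqref{HJ} for all $c>0$. For $\alpha<2\beta$, compare
$g$ near $0$ with $(c\pm\eta)t^\beta$ and use ii). For $\alpha\ge2\beta$, use dominated convergence.

b) When $\alpha<2$, every Lipschitz trend satisfies the condition in ii).
\end{remarks}

Finally we allow a non-constant variance and a general parameter set. Let $\TT$ be a compact metric
space, and let $X$ have continuous paths and $\max\sigma=1$. Fix $\sigma_0\in(0,1)$ and put
$U=\{t:\sigma(t)\ge\sigma_0\}$. On $U$ let $\oX=X/\sigma$, and let $r(s,t)$ be its covariance. For any
process $Z$ write $d_Z(s,t)^2=\Var(Z(s)-Z(t))$, and set $d=d_{\oX}$, so that $d^2=2(1-r)$. We assume
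the following for some constant $K$.

\smallskip
{\bf Assumption L1}. $r>-1$ on $U\times U$, and each $d$-ball in $U$ can be covered by $K$ balls of
half its radius.

{\bf Assumption L2}. $Z$ is a centered Gaussian process on $U$ with continuous paths and
$K^{-1}d\le d_Z\le Kd$. For each $\eta>0$ there is $\delta>0$ such that
$|d_Z(s,t)-d(s,t)|\le\eta\,d(s,t)$ whenever $d(s,t)\le\delta$ and $\sigma(s),\sigma(t)\ge1-\delta$.
\smallskip

\noindent Assumption L2 only describes the admissible local models $Z$. It always holds for $Z=\oX$.

\begin{theo}\label{T3}
Assume {\bf L1--L2}, and let $G\ge0$ and $n_u=o(u^2/\ln u)$. For $g:\TT\to[0,\infty]$ put
$$w=\inf_{t\in U}\frac{u+g(t)}{\sigma(t)},\qquad h(t)=w\Bigl(\frac{u+g(t)}{\sigma(t)}-w\Bigr).$$
Then
\begin{equation}\label{gen}
\pk{\sup_{t\in\TT}\bigl(\chi_n(t)-g(t)\bigr)>u}=\WW_{wZ}(h,U)\,\oF_n(w)\,(1+o(1))
\end{equation}
as $u\to\infty$, uniformly over $n\le n_u$ and all $g$ with $\inf\{g(t):\sigma(t)=1\}\le G$.
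\end{theo}

\noindent{\bf Examples of $X$}:

\underline{A unique point of maximal variance}: Let $\TT=[0,T]$, let $\sigma=1$ only at $t_0$, and let
$1-r(s,t)\sim D|t-s|^\nu$ as $s,t\to t_0$, with $D>0$ and $\nu\in(0,2]$. For $\sigma_0$ close to $1$,
L1--L2 hold with $Z=\sqrt{2D}B_\nu$. This is the non-stationary setting of Hashorva and Ji (2015)
without their expansions of $\sigma$ and $g$, their relation between the two exponents, and their
H\"older condition.

\underline{Regularly varying correlation}: If $X$ is stationary on $[0,T]$, R2 holds, and $1-r$ is
regularly varying at $0$ with positive index, then L1 holds.

\underline{Random fields}: L1 holds on any compact $U\subset\R^k$ on which $r>-1$ and
$d^2(s,t)\asymp\sum_i|s_i-t_i|^{\alpha_i}$. The set where $\sigma=1$ may be any non-empty closed set.

\section{Further Results and Proofs}

We begin with a comparison inequality. The case $m_{ij}=k_{ij}$ is due to Neeman (2014). We follow his
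proof, written in the martingale form of Eldan (2015). The new point is that the two correlation
matrices may differ, which lets the first one have negative entries.

\begin{theo}\label{TN}
Let $(m_{ij})$ and $(k_{ij})$ be $\ell\times\ell$ correlation matrices with $|m_{ij}|\le k_{ij}$ for
all $i,j$. Let $\xi_1,\dots,\xi_\ell$ be jointly Gaussian centered vectors in $\R^q$ with
$\E{\xi_i\xi_j^\top}=m_{ij}I_q$, and let $(\eta_1,\dots,\eta_\ell)$ be centered Gaussian with
covariance $(k_{ij})$. If $\mathcal A\subset\R^q$ is a Borel set with
$\pk{\xi_1\in\mathcal A}=\Phi(a)$, then
$$\pk{\xi_i\in\mathcal A\text{ for all }i}\le\pk{\eta_i\le a\text{ for all }i}.$$
\end{theo}

\noindent\textsc{Proof of Theorem \ref{TN}.} Let $F$ be the distribution function of $(\eta_i)$, and
let $J(x)=F(z)$, $z_i=\Phi^{-1}(x_i)$, be its copula. Suppose first that $(k_{ij})$ is non-singular.
The density $\pi$ of $F$ satisfies $\sum_jk_{ij}\partial_j\pi=-z_i\pi$. Now $\partial_iF(z)$ is the
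integral of $\pi(z+y)$ over $\{y:y_i=0,\ y_j\le0\text{ for }j\ne i\}$. Hence
$\sum_jk_{ij}\partial_{ij}F=-z_i\partial_iF$, and therefore
$$\partial_{ij}J=\frac{\partial_{ij}F}{\varphi(z_i)\varphi(z_j)}\ge0\quad(i\ne j),\qquad
\partial_{ii}J=\frac{\partial_{ii}F+z_i\partial_iF}{\varphi(z_i)^2}
=-\sum_{j\ne i}\frac{k_{ij}\,\partial_{ij}F}{\varphi(z_i)^2}.$$
For any $y_1,\dots,y_\ell\in\R^q$, with $v_i=y_i/\varphi(z_i)$, this gives
\begin{equation}\label{hess}
\sum_{i,j}m_{ij}\,\partial_{ij}J\,\langle y_i,y_j\rangle
=\sum_{i<j}\partial_{ij}F\,\Bigl(2m_{ij}\langle v_i,v_j\rangle-k_{ij}\bigl(|v_i|^2+|v_j|^2\bigr)\Bigr)\le0 .
\end{equation}
Realize $\xi_i=W_i(1)$, where the $W_i$ are $q$-dimensional Brownian motions with cross-variations
$m_{ij}I_q\,ds$. Let $f$ be smooth, with bounded derivatives and values in a compact subset of $(0,1)$.
The martingales $L_i(s)=\E{f(\xi_i)\mid\mathcal F_s}$ satisfy $dL_i=\langle y_i(s),dW_i\rangle$ with
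bounded $y_i$. By It\^o's formula and \eqref{hess}, $J(L_1,\dots,L_\ell)$ is a supermartingale. Thus
\begin{equation}\label{jensen}
\E{J\bigl(f(\xi_1),\dots,f(\xi_\ell)\bigr)}\le J\bigl(\E{f(\xi_1)},\dots,\E{f(\xi_\ell)}\bigr).
\end{equation}
If $(k_{ij})$ is singular, multiply the off-diagonal entries of both matrices by $1-\delta$ and let
$\delta\to0$ in \eqref{jensen}. A copula is Lipschitz on $[0,1]^\ell$, so by approximation in $L^1$
inequality \eqref{jensen} extends to $f=1_{\mathcal A}$. This is the claim. \QED

The following lemma, proved in the Appendix, supplies the process $\eta$.

\begin{lem}\label{LG}
Let $\vk G$ be an $n\times n$ matrix of independent standard normal entries, independent of $\NN$, and
let $\eta(v)=(\NN+v^\top\vk Gv)/\sqrt2$ for $v$ in the unit sphere $\mathcal S_{n-1}$. Then
$$\pk{\max_{v\in\mathcal S_{n-1}}\eta(v)>a}\ge\tfrac12\oF_n(a),\qquad a\ge0 .$$
\end{lem}

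For $h=0$, \eqref{W} is the Wills functional, see Vitale (1996). Its monotonicity is known; see
D\c{e}bicki and Hashorva (2020) and Mourtada (2023). The Appendix contains a proof of the weighted form
that we need.

\begin{lem}\label{LW}
Let $Z_0,Z_1$ be centered Gaussian processes with continuous paths. If $d_{Z_0}\le d_{Z_1}$ on $E$,
then $\WW_{Z_0}(h,E)\le\WW_{Z_1}(h,E)$. In particular $\WW_Z(h,E)$ depends on $Z$ only through $d_Z$.
\end{lem}

\subsection{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

We prove \eqref{main} and \eqref{maina} under the condition
\begin{equation}\label{star}
\pk{|X(t)|>\max(b(t),y\sigma(t))\text{ for some }t}\le\Psi((1-\ve)y)\quad\text{for all }y\ge w,
\end{equation}
which will be used again in Section 3.2. It follows from \eqref{med}. Indeed, the Gaussian
isoperimetric inequality (Ledoux and Talagrand (1991), Lemma 3.1) states that if $M$ is the supremum of
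the modulus of a centered Gaussian process with standard deviation at most $s$, and $\pk{M\le\ve}\ge1/2$,
then $\pk{M>\ve+x}\le\Psi(x/s)$ for $x\ge0$. Apply this to $X/\max(b,y\sigma)$, with $s=1/y$ and
$x=1-\ve$.

For $y\le w$ the left-hand side of \eqref{star} equals $p_1$. Hence \eqref{star} holds for all $y>0$,
and since $p_1\ge\Psi(w)$,
\begin{equation}\label{aw}
(1-\ve)w\le a\le w .
\end{equation}
Condition \eqref{star} for all $y>0$ passes to subsets of $\TT$. By monotone convergence it is
therefore enough to prove \eqref{maina} for finite $\TT$. We may assume $n\ge2$. Put $Y=X/b$,
$\vk Y=(X_1,\dots,X_n)/b$ and $s_t=\sigma(t)/b(t)$. After deleting redundant points, $s_t>0$ for all
$t$, and $Y(s)\ne\pm Y(t)$ a.s.\ for $s\ne t$.

\medskip
\underline{Lower bound in \eqref{maina}}: Write $X_i(t)/b(t)=\langle y_t,\xi^{(i)}\rangle$ with
$y_t\in\R^q$ and independent standard Gaussian vectors $\xi^{(1)},\dots,\xi^{(n)}$. Let
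$$\mathcal A=\{x:\max_t|\langle y_t,x\rangle|\le1\},\qquad \xi(v)=\sum_{i=1}^nv_i\xi^{(i)},\quad
v\in\mathcal S_{n-1}.$$
Then $\pk{\xi(v)\in\mathcal A}=\Phi(a)$ and $1-p_n=\pk{\xi(v)\in\mathcal A\text{ for all }v}$. We have
$\E{\xi(v)\xi(v')^\top}=\langle v,v'\rangle I_q$, and the field of Lemma \ref{LG} satisfies
$$\E{\eta(v)\eta(v')}=\frac{1+\langle v,v'\rangle^2}2\ge|\langle v,v'\rangle| .$$
Apply Theorem \ref{TN} to finite sets increasing to a dense subset of $\mathcal S_{n-1}$. We obtain
$p_n\ge\pk{\max\eta>a}\ge\frac12\oF_n(a)$.

\medskip
\underline{Upper bound in \eqref{maina}}: For fixed $t$ write
$\vk Y(s)=\beta_{st}\vk Y(t)/s_t+\vk R_t(s)$. Here $\vk R_t$ is independent of $\vk Y(t)$ and has
i.i.d.\ Gaussian components, and neither their law nor $\beta_{st}$ depends on $n$. By rotation
invariance, given $|\vk Y(t)|=s_tx$, the point $t$ maximizes $|\vk Y|$ with probability
$$q_{n,t}(x)=\pk{|\beta_{st}x\,e_1+\vk R_t(s)|\le s_tx\text{ for all }s}.$$
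Keeping only the first coordinate shows that $q_{n,t}\le q_{1,t}$. Let $\tau$ be the a.s.\ unique
maximizer of $|Y|$. Let $V=|Y(\tau)|/s_\tau$ if $|Y(\tau)|>1$, and $V=0$ otherwise. As
$\phi_n(x)=c_nx^{n-1}\phi_1(x)$,
$$p_n\le\sum_t\int_{1/s_t}^\infty q_{n,t}(x)\phi_n(x)\,dx
\le c_n\sum_t\int_{1/s_t}^\infty x^{n-1}q_{1,t}(x)\phi_1(x)\,dx=c_n\E{V^{n-1}}.$$
For $y>0$, the event $\{V>y\}$ implies the event in \eqref{star}, and its probability is at most $p_1$.
Hence
$$\pk{V>y}\le\min\bigl(\Psi(a),\Psi((1-\ve)y)\bigr)=\pk{\NN1_{\{\NN>a\}}>(1-\ve)y}.$$
It follows that $p_n\le c_n(1-\ve)^{1-n}\E{\NN^{n-1}1_{\{\NN>a\}}}=\frac12(1-\ve)^{1-n}\oF_n(a)$.

\medskip
\underline{Proof of \eqref{main}}: By \eqref{kappa}, $\kappa_n$ is non-decreasing. The law of $\NN/x$
given $\NN>x$ has density proportional to $e^{-x^2z^2/2}1_{\{z>1\}}$, so it decreases stochastically in
$x$. Thus $\kappa_n(x)/x^{n-1}$ is non-increasing. By \eqref{aw},
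$(1-\ve)^{n-1}\kappa_n(w)\le\kappa_n(a)\le\kappa_n(w)$. Since $\frac12\oF_n(a)=\kappa_n(a)p_1$,
\eqref{main} follows from \eqref{maina}.

\medskip
\underline{Optimality}: Let $0<\ve'<\ve$ and $b\equiv u$. With independent standard normal
$\NN_0,\NN_1,\dots$ put
$$X(k)=\NN_0+\ve'u\,\frac{\NN_k}{\sqrt{2\ln m}},\qquad k=1,\dots,m .$$
Among $m$ independent standard Gaussian vectors in $\R^n$, both the largest norm and the largest
projection on a fixed direction are $\sqrt{2\ln m}\,(1+o(1))$ in probability. So, as $m\to\infty$,
$\max_k\chi_n(k)$ converges in law to $\ve'u$ plus a chi variable with $n$ degrees of freedom, and
$w\to u$. Condition \eqref{med} holds when $u$, and then $m$, are large, and the ratio in \eqref{main}
tends to $\kappa_n((1-\ve')u)/\kappa_n(u)$. Letting $u\to\infty$ and then $\ve'\uparrow\ve$ gives
$(1-\ve)^{n-1}$. \QED

\noindent\textsc{Proof of Corollary \ref{C1}.} Take $b=u+g$. The probability in \eqref{med} equals
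$\pk{\sup(|X|-\ve g)\le\ve u}$, which tends to $1$ for each fixed $\ve$. Moreover \eqref{med} forces
$\ve w_u\ge\Phi^{-1}(3/4)$, so $w_u\to\infty$. Now use \eqref{main}. If $X$ is bounded, take $\ve u$ to
be a median of $\sup|X|$, and note that $w_u\ge u/\sup\sigma$. \QED

\subsection{Proof of Theorem \ref{T3}}

Below, $C$ denotes constants that depend only on $X$, $Z$, $\sigma_0$ and $G$, and $C_L$ may also
depend on $L$. All estimates are uniform in $g$. Note that $u\le w\le u+G$ and $\inf_Uh=0$.

By L1 there is $\varkappa>0$ such that, for $R\ge\rho$, a $\rho$-separated subset of a $d$-ball of
radius $R$ has at most $C(R/\rho)^\varkappa$ points. Dudley's entropy bound and the Borell--TIS
inequality (Adler and Taylor (2007), Theorems 1.3.3 and 2.1.1) then show that, for every $E\subset U$
of $d$-diameter at most $L/w$, every $t_0\in E$ and $\zeta\in\{\oX,Z\}$,
\begin{equation}\label{mom}
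\E{\exp\Bigl(\lambda w\sup_{t\in E}|\zeta(t)-\zeta(t_0)|\Bigr)}\le e^{C_L(1+\lambda^2)},\qquad\lambda\ge0 .
\end{equation}
Further, $-1\le(\ln\Psi)''\le0$. Hence, with $\theta=\varphi(w)/(w\Psi(w))\in[1,1+w^{-2}]$,
\begin{equation}\label{mills}
-\frac{z^2}{2w^2}\le\ln\frac{\Psi(w+z/w)}{\Psi(w)}+\theta z\le0,\qquad z\in\R .
\end{equation}

We treat the crossing probability and the functional \eqref{W} in parallel, as measures of unions. Let
$\mu_1=\mathbb P/\Psi(w)$ and $\mu_2=\mathbb P\otimes e^{-x}dx$, $x\in\R$, and put
$$A_1(E)=\bigcup_{t\in E}\Bigl\{\oX(t)>w+\frac{h(t)}w\Bigr\},\qquad
A_2(E)=\bigcup_{t\in E}\Bigl\{x+wZ(t)-\frac{w^2}2\Var Z(t)>h(t)\Bigr\}.$$
For $l=1,2$ let $\nu_l(E)=\mu_l(A_l(E))$ and $\nu_l(E_1,E_2)=\mu_l(A_l(E_1)\cap A_l(E_2))$. Integration
in $x$ gives $\nu_2(E)=\WW_{wZ}(h,E)$. The next two lemmas are the double sum bound and the Pickands
lemma, in forms that are uniform in $h$.

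\begin{lem}\label{Lpair}
Let $w\ge1$ and $h\ge0$ be arbitrary. Let $E_1,E_2\subset U$ have $d$-diameters at most $L/w$ and
mutual distance $\rho\ge0$, and let $h_0=\inf_{E_1\cup E_2}h$. Then
$$\nu_l(E_1,E_2)\le C_L\exp\bigl(-h_0-w^2\rho^2/C\bigr),\qquad l=1,2 .$$
\end{lem}

\noindent\textsc{Proof of Lemma \ref{Lpair}.} For $l=1$ let $\zeta(s,t)=(\oX(s)+\oX(t))/2$ on
$E_1\times E_2$. The supremum of its standard deviation is $v=(1-\rho^2/4)^{1/2}$, and $v\ge1/C$ by L1
and compactness. Let $\zeta_0$ be the value of $\zeta$ at a fixed point, and let $\NN$ be $\zeta_0$
standardized. The field
$$R=\zeta-\Cov(\zeta,\NN)\NN=(\zeta-\zeta_0)-\Cov(\zeta-\zeta_0,\NN)\NN$$
is independent of $\NN$. By \eqref{mom}, $\Omega=w\sup|R|$ satisfies $\E{e^{2\Omega/v}}\le C_L$. On
$A_1(E_1)\cap A_1(E_2)$ we have $v|\NN|+\Omega/w>w+h_0/w$. Since $1/v\ge1+\rho^2/8$, this implies
$$|\NN|>w+\frac{h_0+w^2\rho^2/8-\Omega/v}{w}.$$
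Conditioning on $\Omega$ and using \eqref{mills} gives
$\nu_1(E_1,E_2)\le2e^{-h_0-w^2\rho^2/8}\,\E{e^{2\Omega/v}}$.

For $l=2$ let $Y_i=\sup_{E_i}(wZ-\frac{w^2}2\Var Z-h)$ and $\zeta(s,t)=(Z(s)+Z(t))/2$. We have
$$\tfrac12\bigl(\Var Z(s)+\Var Z(t)\bigr)=\Var\zeta(s,t)+\tfrac14d_Z^2(s,t),$$
and so
$$\nu_2(E_1,E_2)=\E{e^{\min(Y_1,Y_2)}}\le\E{e^{(Y_1+Y_2)/2}}
\le e^{-h_0-w^2\rho^2/(8K^2)}\,\WW_{w\zeta}(0,E_1\times E_2).$$
By Lemma \ref{LW} we may subtract from $\zeta$ its value at a fixed point. Then \eqref{mom} bounds the
last factor by $C_L$. \QED

\begin{lem}\label{Lloc}
Fix $L$. Uniformly over non-empty $E\subset U':=\{t\in U:h(t)\le\sqrt w\}$ of $d$-diameter at most
$L/w$,
$$\nu_1(E)-\nu_2(E)=o\bigl(e^{-h_0}\bigr),\qquad u\to\infty,\quad\text{where }h_0=\inf_Eh .$$
\end{lem}

\noindent\textsc{Proof of Lemma \ref{Lloc}.} Fix $t_0\in E$ and put $\NN=\oX(t_0)$ and $r_t=r(t,t_0)$,
so that $0\le1-r_t\le L^2/(2w^2)$. The process $R(t)=\oX(t)-r_t\NN$ is independent of $\NN$. Define
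$$\Theta=\sup_{t\in E}\frac{wR(t)-w^2(1-r_t)-h(t)}{r_t},\qquad
\Theta'=\sup_{t\in E}\Bigl(w(\oX(t)-\NN)-w^2(1-r_t)-h(t)\Bigr).$$
For large $u$ we have $A_1(E)=\{\NN>w-\Theta/w\}$. Hence $\nu_1(E)=\E{e^\Lambda}$, where
$\Lambda=\ln(\Psi(w-\Theta/w)/\Psi(w))$. By Lemma \ref{LW}, $\E{e^{\Theta'}}=\WW_{w\oX}(h,E)$.

Let $H=1+|\NN|+w\sup_E|\oX-\NN|$. As $h\le\sqrt w$ on $E$,
$$|\Theta'+h_0|\le C_LH,\qquad|\Theta-\Theta'|\le C_LH/w .$$
By \eqref{mills}, $|\Lambda-\Theta'|\le C_LH^2/w$ and $\max(\Lambda,\Theta')\le-h_0+C_LH$. Using
$|e^x-e^y|\le|x-y|e^{\max(x,y)}$ and \eqref{mom} we get
$$|\nu_1(E)-\WW_{w\oX}(h,E)|\le C_Le^{-h_0}/w .$$

On $U'$ we have $\sigma\ge u/(u+G+1)$. By L2 there is $\eta=\eta(u,L)\to0$ such that
$(1-\eta)d_Z\le d\le(1+\eta)d_Z$ on $E$. Lemma \ref{LW} places $\WW_{w\oX}(h,E)$ between the two values
$\WW_{(1\pm\eta)wZ}(h,E)$. Replace $Z$ by $Z-Z(t_0)$ and let $H'=1+w\sup_E|Z|$. The exponents in
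$\WW_{(1\pm\eta)wZ}(h,E)$ and $\WW_{wZ}(h,E)$ differ by at most $C_L\eta H'$, and they are at most
$-h_0+C_LH'$. By \eqref{mom}, both values are within $C_L\eta e^{-h_0}$ of $\nu_2(E)$. \QED

Choose a maximal $1/w$-separated set $\{t_i\}$ in $U$. It has at most $Cw^\varkappa$ points. Partition
$U$ into cells $Q_i\ni t_i$, each within distance $1/w$ of $t_i$. Let $h_i=\inf_{Q_i}h$, and number the
cells so that $0=h_1\le h_2\le\cdots$. This ordering takes the place of regularity of $h$: the error
caused by a pair of cells is charged to the cell with the lower boundary. Put
$\Sigma=\sum_ie^{-h_i}\ge1$. By Lemma \ref{Lpair} and the bound on separated sets,
\begin{equation}\label{far}
\sum_{j>i:\ w\,d(t_i,t_j)>L}\nu_l(Q_i,Q_j)\le\tau(L)\,e^{-h_i},\qquad l=1,2,
\end{equation}
where $\tau(L)$ does not depend on $i,w,h$ and tends to $0$ as $L\to\infty$.

\medskip
\underline{Step 1}: We show that
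\begin{equation}\label{order}
\Sigma/C\le\nu_2(U)\le C\Sigma .
\end{equation}
The upper bound follows from Lemma \ref{Lpair} with $E_1=E_2=Q_i$. For the lower bound fix $L\ge1$ with
$\tau(L)\le1/2$. Go through the indices in increasing order, and keep $i$ if $t_i$ is at distance more
than $L/w$ from all points kept earlier. Each discarded $t_j$ lies within $L/w$ of a kept $t_i$ with
$h_i\le h_j$. Hence $\sum_{\rm kept}e^{-h_i}\ge\Sigma/(CL^\varkappa)$. Since $\nu_2(Q_i)\ge e^{-h_i}$,
Bonferroni's inequality and \eqref{far} give $\nu_2(U)\ge\frac12\sum_{\rm kept}e^{-h_i}$.

\medskip
\underline{Step 2}: We show that $\nu_1(U)\sim\nu_2(U)$. Lemma \ref{Lpair}, applied to the sets
$Q_i\setminus U'$, gives $\nu_l(U\setminus U')\le Cw^\varkappa e^{-\sqrt w}\to0$. Let $Q_i'=Q_i\cap U'$,
and let $E_i$ be the union of those $Q_j'$ with $j>i$ and $w\,d(t_i,t_j)\le L$. We have
$$\nu_l(U')=\sum_i\mu_l\Bigl(A_l(Q_i')\setminus\bigcup_{j>i}A_l(Q_j')\Bigr),\qquad
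\mu_l\bigl(A_l(Q_i')\setminus A_l(E_i)\bigr)=\nu_l(Q_i'\cup E_i)-\nu_l(E_i).$$
Hence, by \eqref{far},
$$0\le\sum_i\bigl(\nu_l(Q_i'\cup E_i)-\nu_l(E_i)\bigr)-\nu_l(U')\le\tau(L)\Sigma .$$
The set $Q_i'\cup E_i$ has diameter at most $(2L+2)/w$, and $h\ge h_i$ on it. By Lemma \ref{Lloc}, the
$i$th summands for $l=1$ and $l=2$ differ by $o(e^{-h_i})$, uniformly in $i$. Thus
$|\nu_1(U)-\nu_2(U)|\le(\tau(L)+o(1))\Sigma$. Let $u\to\infty$, then $L\to\infty$, and use \eqref{order}.

\medskip
\underline{Step 3}: Let $p_n$ be the probability that $\chi_n$ crosses $b=u+g$ on $U$. If both $X$ and
$-X$ cross $b$ on $U$, then $\sup_{s,t\in U}(\oX(s)-\oX(t))/2>w$. This field has variance
$(1-r)/2\le1-1/C$, so the event has probability $o(\Psi(w))$ by the Borell--TIS inequality. With Steps 1
and 2 this gives
$$p_1=2\Psi(w)\,\WW_{wZ}(h,U)(1+o(1)).$$
Lemma \ref{Lpair}, used at level $y$ with $h=0$, shows that
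$\pk{\sup_U|\oX|>y}\le Cy^\varkappa\Psi(y)$ for $y\ge1$. Take $\ve=2(\varkappa+1)w^{-2}\ln w$. Since
$\varphi(x)/\Psi(x)\ge x$, for large $w$ and all $y\ge w$ we have
$$\Psi((1-\ve)y)\ge e^{\ve y^2/2}\Psi(y)\ge y^{\varkappa+1}\Psi(y).$$
So \eqref{star} holds on $U$. As $n_u\ve\to0$, \eqref{main} yields
$$p_n\sim\kappa_n(w)p_1\sim\WW_{wZ}(h,U)\,\oF_n(w)$$
uniformly in $n\le n_u$. The right-hand side is at least $\Psi(w)$.

It remains to discard $\TT\setminus U$. The supremum of $\chi_n$ over this set is that of the Gaussian
field $\sum_iv_iX_i(t)$, $v\in\mathcal S_{n-1}$. Its variance is at most $\sigma_0^2$ and its expected
supremum is at most $(n\E{\sup X^2})^{1/2}=o(u)$. By the Borell--TIS inequality,
$$\pk{\sup_{\TT\setminus U}\chi_n>u}\le\exp\Bigl(-\frac{u^2(1-o(1))}{2\sigma_0^2}\Bigr)=o(\Psi(w)).$$
This proves \eqref{gen}. \QED

\subsection{Proofs of Theorem \ref{T2} and Proposition \ref{P}}

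If $r(t)=-1$ then $r(2t)=1$, so R2 implies $r>-1$. By R1--R2, $d^2(s,t)\asymp|t-s|^\alpha$ on $[0,T]$,
and L1--L2 hold with $U=[0,T]$ and $Z=\sqrt2B_\alpha$. In Theorem \ref{T3} we have $w=u$ and $h=ug$.
The self-similarity of $B_\alpha$ turns \eqref{gen} into \eqref{stat}.

Suppose that \eqref{stat} held uniformly for $n\le\lambda u^2/\ln u$. Take
$n=\lfloor\lambda u^2/\ln u\rfloor$ and $u'=u+\ln u/(\alpha u)$. Let $g(0)=0$ and $g(t)=u'-u$ for $t>0$.
Then $\pk{\sup\chi_n>u'}\le\pk{\sup(\chi_n-g)>u}$. Applying \eqref{stat} to both sides gives
$$\Ha[0,Tu'^{2/\alpha}]\,\oF_n(u')\le\bigl(1+u^{-1/\alpha}\Ha[0,Tu^{2/\alpha}]\bigr)\oF_n(u)(1+o(1)),$$
so that $\limsup u^{1/\alpha}\oF_n(u')/\oF_n(u)\le1$. On the other hand,
$e^{-xy-y^2/2}\le\phi_n(x+y)/\phi_n(x)\le e^{-(x-n/x)y}$ for $y\ge0$. Hence $\oF_n(x)\sim\phi_n(x)/x$
when $n=o(x^2)$, and
$$u^{1/\alpha}\frac{\oF_n(u')}{\oF_n(u)}\sim u^{1/\alpha}\Bigl(\frac{u'}u\Bigr)^{n}e^{-(u'^2-u^2)/2}
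\to e^{\lambda/\alpha}>1 .$$
This contradiction completes the proof of Theorem \ref{T2}. \QED

\noindent\textsc{Proof of Proposition \ref{P}.} We use $\nu_2$ with time multiplied by $u^{2/\alpha}$.
Put $S=Tu^{2/\alpha}$, so that $\PP(u)=\nu_2([0,S])$, and let $a_k=\exp(-\inf_{J_k}g_u)$.

\underline{Case i)}: Each $J_k$ meets a bounded number of the rescaled cells $Q_i$, and conversely.
Hence $\sum_ka_k\asymp\Sigma$, and \eqref{order} applies.

\underline{Case ii)}: Fix an integer $m\ge2$, and consider intervals of length at most $m^2$. On those
which contain a point where $g_u\le\sqrt u$, the oscillation of $g_u$ is $o(1)$ uniformly, by the
hypothesis on $g$. The others contribute $O(Se^{-\sqrt u})=o(1)$ to each sum below. Since $\inf g=0$ and
$m$ is arbitrary, it follows that $I:=\int_0^Se^{-g_u}\to\infty$ and $\sum_ka_k\sim I$.

Cut $[0,S]$ into blocks of length $m^2$ and one shorter block, whose contribution is bounded. By Lemma
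\ref{LW}, $\WW_{\sqrt2B_\alpha}(0,\cdot)$ is translation invariant. Subadditivity therefore gives
$\limsup\PP(u)/I\le\Ha[0,m^2]/m^2$. Now delete the last $m$ units of each block. By Bonferroni's
inequality and Lemma \ref{Lpair}, applied to pairs of the intervals $J_k$,
$$\liminf_{u\to\infty}\frac{\PP(u)}I\ge\frac{\Ha[0,m^2-m]}{m^2}-C\sum_{j\ge m}e^{-j^\alpha/C}.$$
Letting $m\to\infty$ proves ii).

\underline{Case iii)}: Here $g_u(t)=c\,{\rm dist}(t,S\mathcal C)^{\alpha/2}$. Write $\PP(u)=F(S)$. To
compute $F(3S)$ for $S\ge1$, split $[0,3S]$ into thirds. By Lemma \ref{LW}, each outer third has
$\nu_2$-value $F(S)$. By Lemma \ref{Lpair}, the middle third contributes at most
$C\sum_{k\ge0}e^{-ck^{\alpha/2}}$, and $\nu_2([0,S],[2S,3S])\le CS^2e^{-S^\alpha/C}$. Hence
$|F(3S)-2F(S)|\le C'$ for all $S\ge1$, with $C'$ independent of $S$.

It follows that $F_\infty(S)=\lim_k2^{-k}F(3^kS)$ exists, that $|F-F_\infty|\le C'$, and that
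$F_\infty(3S)=2F_\infty(S)$. So $F_\infty(S)=S^\gamma\omega(\log_3S)$ with $\omega$ of period $1$. The
function $\omega$ is bounded because $F\le\Ha[0,3]$ on $[1,3]$. At least $S^\gamma/C$ of the $J_k$ meet
$S\mathcal C$, so i) shows that $\omega$ is bounded away from $0$. \QED

\section{Appendix}

\noindent\textsc{Proof of Lemma \ref{LG}.} The case $n=1$ is trivial, so let $n\ge2$. We have
$\eta(v)=v^\top\vk Av$ with $\vk A=(\NN I_n+(\vk G+\vk G^\top)/2)/\sqrt2$. The eigenvalues
$\lambda_1>\dots>\lambda_n$ of $\vk A$ are a.s.\ distinct. The critical points of $\eta$ on
$\mathcal S_{n-1}$ are the $2n$ unit eigenvectors. At the two which belong to $\lambda_i$, the negative
spherical Hessian $-\nabla^2\eta$ has eigenvalues $2(\lambda_i-\lambda_j)$, $j\ne i$. Hence
$$\mathcal E:=\sum_{v:\ \nabla\eta(v)=0,\ \eta(v)>a}\operatorname{sgn}\det(-\nabla^2\eta(v))
=2\sum_{i=1}^n(-1)^{i-1}1_{\{\lambda_i>a\}}\le2\cdot1_{\{\max\eta>a\}}.$$
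It suffices to show that $\E{\mathcal E}=\oF_n(a)$.

Let $\vk A'$ be the upper left $(n-1)\times(n-1)$ block of $\vk A$. At the point $e_n$,
$$\eta=A_{nn},\qquad\nabla\eta=2(A_{in})_{i<n},\qquad-\nabla^2\eta=A_{nn}I_{n-1}-\vk B,
\quad\text{where }\vk B=2\vk A'-A_{nn}I_{n-1}.$$
Computing covariances shows that $\eta$, $\nabla\eta$ and $\vk B$ are independent, that the first two
are standard Gaussian, and that
\begin{equation}\label{sym}
\E{B_{ij}B_{kl}}=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}.
\end{equation}
The field $\eta$ is smooth and isotropic, $(\eta,\nabla\eta)$ is non-degenerate, and a.s.\ there is no
degenerate critical point. The Kac--Rice formula (Aza\"is and Wschebor (2009), Theorems 6.2 and 6.4)
therefore gives
$$\E{\mathcal E}=\frac{|\mathcal S_{n-1}|}{(2\pi)^{(n-1)/2}}\int_a^\infty\E{\det(xI_{n-1}-\vk B)}\varphi(x)\,dx .$$
Every principal minor of $\vk B$ has mean zero. For odd order this follows from symmetry. For even
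order, expand the minor over permutations $\pi$ and apply Wick's formula. Fix a pairing of the rows and
one of its pairs $\{i,k\}$. Exchanging $\pi(i)$ and $\pi(k)$ changes the sign of $\pi$, and it preserves
the product of covariances because \eqref{sym} is symmetric in all four indices. So the terms cancel.

Thus $\E{\det(xI_{n-1}-\vk B)}=x^{n-1}$, and
$$\E{\mathcal E}=\frac{|\mathcal S_{n-1}|}{(2\pi)^{n/2}}\int_a^\infty x^{n-1}e^{-x^2/2}\,dx=\oF_n(a),$$
as required. \QED

\noindent\textsc{Proof of Lemma \ref{LW}.} By monotone convergence we may assume that $E$ is finite and
$h<\infty$. For $p\ge1$ let $F(x)=(\sum_{i\in E}e^{px_i})^{1/p}$. Then $\partial_{ij}F\le0$ for $i\ne j$,
and $\sum_j\partial_{ij}F=\partial_iF$. Take $Z_0$ and $Z_1$ independent, and put
$Z_s=\sqrt{1-s}\,Z_0+\sqrt s\,Z_1$ and $Y_s=Z_s-\frac12\Var Z_s-h$. Let $\Delta$ be the covariance
matrix of $Z_1$ minus that of $Z_0$. Gaussian integration by parts gives
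\begin{align*}
\frac d{ds}\E{F(Y_s)}&=\frac12\sum_{i,j}\Delta_{ij}\E{\partial_{ij}F(Y_s)}
-\frac12\sum_i\Delta_{ii}\E{\partial_iF(Y_s)}\\
&=-\frac14\sum_{i\ne j}\bigl(d_{Z_1}^2(i,j)-d_{Z_0}^2(i,j)\bigr)\E{\partial_{ij}F(Y_s)}\ge0 .
\end{align*}
Hence $\E{F(Y_0)}\le\E{F(Y_1)}$, and the lemma follows as $p\to\infty$. \QED

\end{document}
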